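\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\A{\mathcal{A}}
\def\hA{\hat{\A}}
\def\hF{\hat{\mathcal{F}}}
\def\W{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dev}{\partial}
\newcommand{\I}{\mathrm{i}}

\begin{document}

\title[A direct proof of the difference Darboux-Getzler theorem]{A direct proof of the Darboux-Getzler theorem for scalar difference Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

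\begin{abstract}
In this paper we give a short and elementary proof of a theorem of Casati and Wang: the Poisson cohomology of the difference operator $K_0=\cS-\cS^{-1}$ has dimension two in degree $0$, has dimension one in degree $1$, and vanishes in all higher degrees. We remove the variables from the density of a cocycle one at a time, subtracting alternately a coboundary and a total difference, until only five explicit multivectors are left. The argument treats all degrees at once, and it needs neither a Poincar\'e lemma nor a long exact sequence. We then use it to trivialise two compatible Hamiltonian operators, and we extend it to constant operators of higher order.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A differential-difference equation describes the time evolution of a field $(u_n)_{n\in\Z}$ on a lattice. Write $u=u_0$ and let $\cS$ be the shift $u_n\mapsto u_{n+1}$. The equation is Hamiltonian when it has the form
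\[
\dev_t u=K\,\frac{\delta H}{\delta u},
\]
where $H$ is a local functional and $K$ is a difference operator defining a Poisson bracket. A standard example is the Volterra chain, which in logarithmic coordinates reads $\dev_tu=e^{u_1}-e^{u_{-1}}$. Here $H=\int e^u$, and the operator is
\[
K_0=\cS-\cS^{-1}.
\]

The Casimirs, the symmetries and the deformations of a Poisson bracket are governed by its \emph{Poisson cohomology} \cite{L77}. For differential operators of hydrodynamic type, the triviality of deformations was established by Getzler \cite{G02} and by Degiovanni, Magri and Sciacca \cite{DMS05}. De Sole and Kac \cite{DSK13} computed the cohomology of differential operators with quasi-constant coefficients and invertible leading term.

In the difference setting the cohomology was introduced by Casati and Wang \cite{CW}, building on \cite{Ku85,DSKVW}; multi-component operators were later studied by Casati and Valeri \cite{CV}. The operator $K_0$ is the normal form of the scalar Hamiltonian operators of order $(-1,1)$, and the main result of \cite{CW} is the following.

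\begin{theorem}[Casati and Wang]\label{main}
Over any algebra of scalar difference functions with primitives, the Poisson cohomology of $K_0=\cS-\cS^{-1}$ satisfies
\[
H^p(K_0)=0\qquad\text{for all } p>1,
\]
while
\begin{align*}
H^0(K_0)&=\left\{\int\alpha+\int\beta u\;\Big|\;(\alpha,\beta)\in\C^2\right\}\cong\C^2,\\
H^1(K_0)&=\left\{\int\gamma\frac{\delta}{\delta u}\;\Big|\;\gamma\in\C\right\}\cong\C.
\end{align*}
\end{theorem}

The words ``with primitives'' mean that functions can be integrated in their last variable (Definition \ref{def:prim}). This assumption is implicit in \cite{CW}, where the proof uses the operators $\int du_n$ (Remark \ref{rem:hyp}), and the statement is false without it (Remark \ref{rem:laurent}).

The proof in \cite{CW} first computes the cohomology of an auxiliary complex of densities, by means of a family of homotopy operators. It then passes to local multivectors through a long exact sequence, whose maps are analysed separately in degrees $0$, $1$ and $2$. This is also the usual scheme in the differential case, see \cite{CCS17,C26}.

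Our purpose is to show that both stages can be skipped. We take the density of a cocycle and look at its last variable. If this variable is odd, we remove it by subtracting a coboundary. If it is even, the cocycle condition lets us remove it by subtracting a total difference. Each move is one integration in one variable. The process ends at a linear combination of five multivectors, from which the theorem can be read off.

Taken separately, the two moves are well known. The first is the inductive step in a classical proof of the Poincar\'e lemma, and it underlies the homotopy operators of \cite[Section 11]{DSK13} and \cite{CW}. The second, like Lemma \ref{lem:diff} below, is a standard device in the study of conservation laws on a lattice, see for instance \cite{Y06}. Our contribution is to alternate them, along a filtration for which the single identity \eqref{eq:key} justifies both. To our knowledge the theorem has not been proved in this way before.

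\medskip
Section \ref{sec:formalism} fixes the definitions. Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}, which relies on no outside result. The next two sections are complements: in Section \ref{sec:applic} we run the proof on two examples, and in Section \ref{sec:stretch} we adapt it to constant operators of any order.

\section{Variational calculus in the difference case}\label{sec:formalism}
In this section we recall the complex whose cohomology is to be computed. The conventions are those of \cite{CW}.

\subsection{Algebra of difference functions}
An \emph{algebra of scalar difference functions} is a commutative unital $\C$-algebra $\A$ containing the polynomials in the variables $u_n$, $n\in\Z$. It carries commuting derivations $\dev/\dev u_n$ and an automorphism $\cS$, which extend the usual ones and satisfy $\cS\circ\dev/\dev u_n=\dev/\dev u_{n+1}\circ\cS$. We say that an element \emph{depends} on a variable if its derivative in that variable is not zero. Each element of $\A$ is required to depend on finitely many variables. As in \cite{CW}, the elements which depend on no variable are required to be the constants $\C$.

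\begin{definition}\label{def:prim}
The algebra $\A$ \emph{has primitives} if, whenever $a\leq b$ and $f\in\A$ depends at most on $u_a,\dots,u_b$, we have $f=\dev F/\dev u_b$ for some $F\in\A$ depending at most on $u_a,\dots,u_b$.
\end{definition}

This holds for polynomials, for polynomials with exponentials of linear forms adjoined, and for formal power series. It also holds for smooth functions of variables ranging in an interval, and for holomorphic functions of variables ranging in a simply connected domain.

\begin{remark}\label{rem:hyp}
The homotopy identity in \cite[Section 3.1]{CW} requires operators $\int du_n$ which are right inverses of $\dev/\dev u_n$ and commute with the other partial derivatives. Given such operators, $F=\int du_b\, f$ satisfies Definition \ref{def:prim}.

The \emph{normal} algebras of \cite{CV} have primitives too. Up to shifts, normality says that a function of an odd (resp.\ even) number of consecutive variables has a primitive in the last (resp.\ first) of them which involves no new variable. If the number of $u_a,\dots,u_b$ is even, this gives a primitive $F(u_{a-1},\dots,u_b)$ of $f$ in $u_b$. Then $\dev F/\dev u_{a-1}$ does not depend on $u_b$, so it has a primitive $G(u_{a-1},\dots,u_{b-1})$ in $u_{a-1}$, and $F-G$ is as required.
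\end{remark}

\subsection{The $\theta$ formalism}
Let $\hA$ be obtained from $\A$ by adjoining anticommuting variables $\theta_n$, $n\in\Z$, with $\theta=\theta_0$ and $\cS\theta_n=\theta_{n+1}$. It is graded by the degree in these variables, and the derivatives $\dev/\dev\theta_n$ act from the left. If $x$ stands for either $u$ or $\theta$, we have
\begin{equation}\label{eq:comm}
\frac{\dev}{\dev x_{n+1}}\,\cS=\cS\,\frac{\dev}{\dev x_n}.
\end{equation}
The space of \emph{local multivectors} is $\hF=\hA/(\cS-1)\hA$. The class of a \emph{density} $f\in\hA$ is written $\int f$, so that $\int\cS f=\int f$. By \eqref{eq:comm}, the variational derivatives
\[
\delta_x=\frac{\delta}{\delta x}=\sum_{n\in\Z}\cS^{-n}\frac{\dev}{\dev x_n}
\]
vanish on $(\cS-1)\hA$, hence they are defined on $\hF$. For $X\in\A$, the element $\int X\theta$ stands for the vector field $\int X\frac{\delta}{\delta u}$.

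\subsection{The Poisson cohomology}
The bivector of $K_0$ is $P=\frac12\int\theta K_0\theta=\int\theta\theta_1$. Since $\delta_\theta P=\theta_1-\theta_{-1}$, we have $P\neq0$. The Schouten bracket with $P$ is the operator $d_PF=\int(\theta_1-\theta_{-1})\,\delta_uF$. Shifting each term of $\delta_uF$, we can write it as
\begin{equation}\label{eq:dP}
d_P\int f=\int Df,\qquad D=\sum_{m\in\Z}(\theta_{m+1}-\theta_{m-1})\frac{\dev}{\dev u_m}.
\end{equation}
It raises the degree by one. Its square is zero, because the coefficients of $D$ anticommute and the derivatives commute. By definition, $H^p(K_0)=H^p(d_P,\hF)$.

\section{Poisson cohomology of the operator $K_0$}\label{sec:proof}
From now on $\A$ has primitives.

\subsection{A filtration on densities}
For $n\geq1$, let $\W_n\subset\hA$ be the space of densities depending at most on
\[
\theta_0,\dots,\theta_n\qquad\text{and}\qquad u_1,\dots,u_{n-1},
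\]
and let $\W_n'\subset\W_n$ consist of those which do not depend on $\theta_n$. Thus $\W_1=\langle1,\theta,\theta_1,\theta\theta_1\rangle$, and each inclusion in the chain
\[
\W_1\subset\W_2'\subset\W_2\subset\W_3'\subset\W_3\subset\cdots
\]
adds one variable: first $u_1$, then $\theta_2$, $u_2$, $\theta_3$, and so on. Every density has a shift which lies in some $\W_n$.

Let $n\geq2$. If $f\in\W_n$, then $\dev f/\dev\theta_n\in\W_n'$. Applying Definition \ref{def:prim} to the coefficient of each monomial in the $\theta$'s, we see that
\begin{equation}\label{eq:onto}
\frac{\dev}{\dev u_{n-1}}\colon\W_n'\to\W_n'\quad\text{is onto, with kernel }\W_{n-1}.
\end{equation}
For $h\in\W'_n$ only the terms $1\leq m\leq n-1$ of \eqref{eq:dP} contribute to $Dh$, and only the last of them contains $\theta_n$. Hence
\begin{equation}\label{eq:key}
Dh\in\W_n\quad\text{and}\quad\frac{\dev (Dh)}{\dev\theta_n}=\frac{\dev h}{\dev u_{n-1}}\qquad\text{for all }h\in\W_n'.
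\end{equation}

\begin{lemma}\label{lem:diff}
If $g\in\hA$ and $(\cS-1)g\in\W_n$ with $n\geq2$, then $g\in\W_{n-1}$. Moreover, $\int1$ and $\int u$ are linearly independent.
\end{lemma}
\begin{proof}
Let $x$ be $u$ or $\theta$. Suppose that $g$ depends on some $x_m$, and let $a$ and $b$ be the least and the greatest such $m$. By \eqref{eq:comm},
\[
\frac{\dev}{\dev x_a}(\cS-1)g=-\frac{\dev g}{\dev x_a}\neq0,\qquad
\frac{\dev}{\dev x_{b+1}}(\cS-1)g=\cS\frac{\dev g}{\dev x_b}\neq0.
\]
So $(\cS-1)g$ depends on both $x_a$ and $x_{b+1}$, which gives the first claim. It also shows that $(\cS-1)g=\alpha+\beta u$ forces $g\in\C$, and so $\alpha=\beta=0$.
\end{proof}

\subsection{Shortening a cocycle}

\begin{proposition}\label{prop:short}
Every cocycle of $d_P$ is cohomologous to a linear combination of
\[
\int1,\qquad\int u,\qquad\int\theta,\qquad\int u\theta,\qquad\int\theta\theta_1.
\]
\end{proposition}
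\begin{proof}
Write the cocycle as $\int f$, with $f\in\W_n$ and $n\geq2$. We use induction on $n$.

\smallskip
\emph{Removing $\theta_n$.} By \eqref{eq:onto} there is $h\in\W_n'$ with $\dev h/\dev u_{n-1}=\dev f/\dev\theta_n$, and then $f-Dh\in\W_n'$ by \eqref{eq:key}. Since $\int Dh$ is a coboundary, we may assume that $f\in\W_n'$.

\smallskip
\emph{Removing $u_{n-1}$.} The cocycle condition says that $Df=(\cS-1)g$ for some $g\in\hA$. As $Df\in\W_n$, Lemma \ref{lem:diff} gives $g\in\W_{n-1}$. We differentiate the condition in $\theta_n$ and use \eqref{eq:key} again:
\begin{equation}\label{eq:last}
\frac{\dev f}{\dev u_{n-1}}=\cS\,\frac{\dev g}{\dev\theta_{n-1}}.
\end{equation}

If $n\geq3$, by \eqref{eq:onto} there is $r\in\W_{n-1}'$ with $\dev r/\dev u_{n-2}=\dev g/\dev\theta_{n-1}$. The density $f-\cS r+r$ lies in $\W_n'$, and by \eqref{eq:last} its derivative in $u_{n-1}$ is zero. It therefore lies in $\W_{n-1}$. It has the same integral as $f$, so the induction hypothesis applies.

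If $n=2$, then $g\in\langle1,\theta,\theta_1,\theta\theta_1\rangle$, and \eqref{eq:last} reads $\dev f/\dev u_1=\beta+\mu\theta_1$ with $\beta,\mu\in\C$. Hence $f\in\beta u_1+\mu u_1\theta_1+\W_1$, and $\int f$ has the required form.
\end{proof}

\subsection{The cohomology $H(d_P,\hF)$}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:dP}, the elements $\int1$, $\int u$ and $\int\theta$ are cocycles, whereas
\begin{equation}\label{eq:euler}
d_P\int u\theta=\int(\theta_1-\theta_{-1})\theta=-2\int\theta\theta_1=-2P\neq0.
\end{equation}
So $\int\theta\theta_1$ is a coboundary, and the coefficient of $\int u\theta$ in Proposition \ref{prop:short} must vanish. The whole cohomology is therefore spanned by $\int1$ and $\int u$ in degree $0$, and by $\int\theta$ in degree $1$. In particular $H^p(K_0)=0$ for $p>1$.

In degree $0$ there are no coboundaries, so $\int1$ and $\int u$ form a basis of $H^0(K_0)$ by Lemma \ref{lem:diff}.

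Finally, suppose that $\int\theta=d_PF$ with $F$ of degree $0$, that is, $\int\theta=-\int\theta\,K_0\delta_uF$. Applying $\delta_\theta$ we find $1=(\cS^{-1}-\cS)\delta_uF$. This gives $\int1=0$, contrary to Lemma \ref{lem:diff}. Hence $\int\theta$, which is the vector field $\int\frac{\delta}{\delta u}$, is a basis of $H^1(K_0)$.
\end{proof}

\section{Applications: two compatible Hamiltonian operators}\label{sec:applic}
The proof is an algorithm, and it never enlarges the set of variables. Indeed, let $f\in\W_n$, $n\geq2$, be the density of a cocycle of degree $p>1$. Adding up the densities $h$ found along the way, together with a multiple of $u_1\theta_1$, we obtain a density in the same space $\W_n$ whose integral $X$ satisfies $d_PX=\int f$.

We illustrate this on two operators from the classification in \cite{DSKVW}, recovering the vector fields found in \cite[Section 4]{CW}. An operator $\sum_{j>0}(a_j\cS^j-\cS^{-j}\circ a_j)$ has bivector $\sum_{j>0}\int a_j\theta\theta_j$.

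\subsection{The second structure of the Volterra chain}
Here $a_1=e^u+e^{u_1}$ and $a_2=e^{u_1}$. After shifting one term, the density is
\[
f=e^{u_1}(\theta\theta_1+\theta\theta_2+\theta_1\theta_2)\in\W_2.
\]
Integrating $\dev f/\dev\theta_2$ in $u_1$ gives $h=-e^{u_1}(\theta+\theta_1)$, and already $f=Dh$. Thus $X=\int h=-\int(e^u+e^{u_1})\theta$.

\subsection{An operator of order $(-3,3)$}
Here $a_1=e^{u+\I u_1}$, $a_3=\cS a_1$ and $a_2=\I(a_1-a_3)$. After shifting two terms, the density is
\[
f=e^{u_1+\I u_2}(\theta_1\theta_2-\I\theta\theta_2+\I\theta_1\theta_3+\theta\theta_3)\in\W_3.
\]
Integrating $\dev f/\dev\theta_3$ in $u_2$ gives $h=e^{u_1+\I u_2}(\I\theta-\theta_1)$, and again $f=Dh$. Thus $X=-\int(e^{u+\I u_1}-\I e^{u_1+\I u_2})\theta$.

\section{The Poisson cohomology for constant operators of higher order}\label{sec:stretch}
For the stretched operator $\cS^k-\cS^{-k}$, vanishing in degrees $p>2k$ is proved in \cite[Section 5]{CW}. A change of indices in Section \ref{sec:proof} recovers this result and includes the degree $2k$.

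\begin{theorem}\label{thm:stretch}
Let $K=\sum_{j=1}^kc_j(\cS^j-\cS^{-j})$, with $c_j\in\C$ and $c_k\neq0$. The Poisson cohomology of $K$ is finite dimensional, and $H^p(K)=0$ for $p\geq2k$.
\end{theorem}
\begin{proof}
We rescale $K$ so that $c_k=1$. The differential is now induced by $D=\sum_m(K\theta_m)\,\dev/\dev u_m$. Let $\W_n$ consist of the densities depending at most on $\theta_0,\dots,\theta_n$ and $u_k,\dots,u_{n-k}$. For $n\geq2k$, statements \eqref{eq:onto}, \eqref{eq:key} and Lemma \ref{lem:diff} hold for the same reasons as before, with $u_{n-k}$ in place of $u_{n-1}$.

The induction of Proposition \ref{prop:short}, in which $r$ is now a primitive in $u_{n-k-1}$, stops at $n=2k$. At that point $f\in\W'_{2k}$ and $g\in\W_{2k-1}=\C[\theta,\dots,\theta_{2k-1}]$, while \eqref{eq:last} reads $\dev f/\dev u_k=\cS\,\dev g/\dev\theta_{2k-1}$. Every cohomology class therefore has a density in the finite dimensional space
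\[
\C[\theta,\dots,\theta_{2k-1}]+u_k\,\C[\theta_1,\dots,\theta_{2k-1}].
\]
The only monomial of degree at least $2k$ in this space is $\theta\theta_1\cdots\theta_{2k-1}$. Its integral is a coboundary, because
\[
\int D(u_k\theta_1\cdots\theta_{2k-1})=\int(\theta_{2k}-\theta)\theta_1\cdots\theta_{2k-1}=-2\int\theta\theta_1\cdots\theta_{2k-1}.\qedhere
\]
\end{proof}

\section{Final remarks}
The existence of primitives enters the proof only through \eqref{eq:onto}. We never evaluate a function at a base point, and the primitives need not be chosen consistently with one another. Some assumption of this kind is nevertheless necessary.

\begin{remark}\label{rem:laurent}
For the Laurent polynomials $\A=\C[u_n^{\pm1}\mid n\in\Z]$, the conclusion of Theorem \ref{main} fails in every degree $p\geq1$. To see this, take $\theta$, $\theta_1$ and the elements $\xi_m=\theta_{m+1}-\theta_{m-1}$ as free odd generators of $\hA$, so that $D=\sum_m\xi_m\,\dev/\dev u_m$. The monomial
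\[
\omega=\frac{\xi_1\cdots\xi_p}{u_1\cdots u_p}
\]
satisfies $D\omega=0$. Let $R(f)$ be the sum over $j\in\Z$ of the coefficients of $\omega$ in $\cS^jf$. This sum is finite, and it vanishes on $(\cS-1)\hA$. It also vanishes on $D\hA$, because $D$ commutes with $\cS$ and $u_m$ never has exponent $-1$ in a derivative with respect to $u_m$. Since $R(\omega)=1$ and $R(\theta)=0$, the class of $\int\omega$ is neither zero nor a multiple of the class of $\int\theta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCS17}
G.~Carlet, M.~Casati and S.~Shadrin,
\emph{Poisson cohomology of scalar multidimensional Dubrovin-Novikov brackets},
J. Geom. Phys. \textbf{114} (2017), 404--419.

\bibitem{C26}
M.~Casati,
\emph{A closed formula for the Poisson cohomology of scalar Dubrovin-Novikov brackets in arbitrary dimension},
arXiv:2611.00531.

\bibitem{CV}
M.~Casati and D.~Valeri,
\emph{Multi-component Hamiltonian difference operators},
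arXiv:2412.11772.

\bibitem{CW}
M.~Casati and J.~P.~Wang,
\emph{A Darboux-Getzler theorem for scalar difference Hamiltonian operators},
Comm. Math. Phys. \textbf{374} (2020), 1497--1529. Section numbers refer to arXiv:1810.08446.

\bibitem{DMS05}
L.~Degiovanni, F.~Magri and V.~Sciacca,
\emph{On deformation of Poisson manifolds of hydrodynamic type},
Comm. Math. Phys. \textbf{253} (2005), 1--24.

\bibitem{DSK13}
A.~De~Sole and V.~G.~Kac,
\emph{The variational Poisson cohomology},
Jpn. J. Math. \textbf{8} (2013), 1--145.

\bibitem{DSKVW}
A.~De~Sole, V.~G.~Kac, D.~Valeri and M.~Wakimoto,
\emph{Poisson $\lambda$-brackets for differential-difference equations},
Int. Math. Res. Not., doi:10.1093/imrn/rny242; arXiv:1806.05536.

\bibitem{G02}
E.~Getzler,
\emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations},
Duke Math. J. \textbf{111} (2002), 535--560.

\bibitem{Ku85}
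B.~A.~Kupershmidt,
\emph{Discrete Lax equations and differential-difference calculus},
Ast\'erisque \textbf{123} (1985).

\bibitem{L77}
A.~Lichnerowicz,
\emph{Les vari\'et\'es de Poisson et leurs alg\`ebres de Lie associ\'ees},
J. Differential Geom. \textbf{12} (1977), 253--300.

\bibitem{Y06}
R.~Yamilov,
\emph{Symmetries as integrability criteria for differential difference equations},
J. Phys. A \textbf{39} (2006), R541--R623.

\end{thebibliography}

\end{document}
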